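\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{THMX}{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\providecommand{\A}{\mathcal A}
\providecommand{\cP}{\mathcal P}

\title[Bounded type interval exchange maps]{A short proof of the Kim--Marmi theorem on bounded type interval exchange maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kim and Marmi compared four ways of extending the notion of bounded type from circle rotations to interval exchange maps. We give a short proof of their theorem. Its hardest implication, from separated discontinuities to bounded continued fraction matrices, is reduced to the divergence of the harmonic series.
\end{abstract}

\maketitle

\section{Introduction}

Whether an irrational number has bounded partial quotients can be read from the corresponding rotation in two ways: orbit segments of length $n$ are $c/n$-separated, and the $n$-th iterate moves every point by at least $c/n$. Kim and Marmi \cite{KM} determined what remains of these equivalences for interval exchange maps. This paper gives a simpler proof of their result.

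Let $\A$ be an alphabet of $d\ge2$ letters. An interval exchange map (i.e.m.) $T$ of $[0,1)$ is given by two partitions of $[0,1)$: a \emph{top row} of intervals $I_\alpha=[p_\alpha,p_\alpha+\lambda_\alpha)$ and a \emph{bottom row} of intervals $[q_\alpha,q_\alpha+\lambda_\alpha)$, $\alpha\in\A$. It translates each top interval onto the bottom interval with the same letter. As in \cite{KM}, we make two assumptions throughout. First, $T$ is \emph{admissible}: for $1\le k<d$, the first $k$ letters of the two rows form different sets. Second, $T$ has the \emph{Keane property}: $T^m(p_\alpha)\ne p_\beta$ whenever $m\ge1$ and $p_\beta\neq0$. Then every forward or backward orbit is dense \cite{Ke}. In particular, there is no periodic point.

We recall the continued fraction algorithm of Rauzy \cite{Ra} and Veech \cite{Ve}; the facts listed here can be found in \cite{MMY,Y}. Compare the last intervals of the two rows. The letter $w$ of the longer one is the \emph{winner}, and the letter $l$ of the shorter one is the \emph{loser}. One step of the algorithm, or \emph{arrow}, deletes the shorter interval from the domain and passes to the first return map. Thus the interval $w$ loses its rightmost piece of length $\lambda_l$ in both rows, and in the row which ended with $l$, the interval $l$ moves into the place of this piece. The winner stays last in its own row, so it is either the winner or the loser of the next arrow.

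After $n$ arrows we have an i.e.m.\ $T(n)$ of an interval $I(n)=[0,\lambda^*(n))$, with data $I_\alpha(n)$, $\lambda_\alpha(n)$, $p_\alpha(n)$, $q_\alpha(n)$. It is the first return map of $T$ to $I(n)$, and the return time has a constant value $h_\alpha(n)$ on $I_\alpha(n)$. The next arrow adds $h_w(n)$ to $h_l(n)$ and moves just one of the $2d$ points $p_\alpha(n),q_\alpha(n)$:
\begin{equation}\label{step}
\begin{aligned}
q_l(n+1)&=T^{h_w(n)}(q_l(n)), & \lambda^*(n+1)&=q_l(n) &&\text{if $w$ ends the top row},\\
p_l(n+1)&=T^{-h_w(n)}(p_l(n)), & \lambda^*(n+1)&=p_l(n) &&\text{otherwise}.
\end{aligned}
\end{equation}
The \emph{floors} $T^i(I_\alpha(n))$, where $\alpha\in\A$ and $0\le i<h_\alpha(n)$, are intervals, each contained in some $I_\beta$. They partition $[0,1)$, so
\begin{equation}\label{area}
\sum_\alpha \lambda_\alpha(n)h_\alpha(n)=1.
\end{equation}
Every letter wins infinitely often, and $\lambda^*(n)\to0$.

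The matrix of an arrow is $\mathbb I+E_{lw}$, where $E_{lw}$ is the matrix unit at $(l,w)$. Write $\gamma(m,n)$ for the path of arrows leading from $T(m)$ to $T(n)$, and $B(m,n)$ for the product of their matrices, with later arrows on the left. Regarding $\lambda(n)$ as a row and $h(n)$ as a column, we have
\begin{equation}\label{cocycle}
\lambda(m)=\lambda(n)B(m,n),\qquad h(n)=B(m,n)h(m).
\end{equation}
If $\|B\|$ denotes the sum of the entries of $B$, the first identity gives
\begin{equation}\label{norm}
\|B(m,n)\|\min_\alpha\lambda_\alpha(n)\le\lambda^*(m)\le\|B(m,n)\|\,\lambda^*(n).
\end{equation}

Two accelerations of the algorithm are used, starting from $n_0=m_0=0$. In that of Zorich \cite{Z}, $n_{k+1}$ is maximal such that only one letter wins in $\gamma(n_k,n_{k+1})$. In that of Marmi, Moussa and Yoccoz \cite{MMY} (MMY), $m_{k+1}$ is maximal such that some letter does not win in $\gamma(m_k,m_{k+1})$. Each gives a notion of bounded type:
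\begin{itemize}
\item[(A)] $\sup_k\|B(m_k,m_{k+1})\|<\infty$.
\item[(Z)] $\sup_k\|B(n_k,n_{k+1})\|<\infty$.
\end{itemize}

Following \cite{Kim,KM}, the discontinuities of $T^n$ are understood to be the points $T^{-i}(p_\alpha)$ with $0\le i<n$ and $p_\alpha\ne0$. Let $\Delta(T^n)$ be the length of the shortest of the intervals into which they cut $[0,1)$. (See Section~\ref{exm} for these conventions.) The dynamical notions of bounded type are:
\begin{itemize}
\item[(D)] For some $c>0$, we have $\Delta(T^n)\ge c/n$ for every $n\ge1$.
\item[(U)] For some $c>0$, we have $\liminf_{n\to\infty}n\,|T^n(x)-x|\ge c$ for every $x$.
\end{itemize}

\begin{THMX}[Kim and Marmi \cite{KM}]
Let $T$ be an admissible i.e.m.\ with the Keane property.

(i) $T$ satisfies (A) if and only if it satisfies (D).

(ii) If $T$ satisfies (D), then it satisfies (U).

(iii) If $T$ satisfies (U), then it satisfies (Z).
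\end{THMX}

Part (i) is proved in Section~\ref{AD}, and parts (ii) and (iii) in Section~\ref{UZ}. These proofs use nothing about interval exchange maps beyond the facts recalled above.

The quantity $n\Delta(T^n)$ comes from Boshernitzan's criterion for unique ergodicity \cite{Bo1}. Part (i) was obtained independently by Hubert, Marchese and Ulcigrai \cite{HMU}, and its analogue for Roth type is in \cite{Kim,MMY2}. To deduce (A) from (D), Kim and Marmi sort the lengths $\lambda_\alpha(n)$ into scales, find an empty scale, and follow the algorithm backwards to the last arrow lost by a long interval. We replace all of this by a single sum over first entrance times. The idea of the sum is Boshernitzan's, who used it to derive linear recurrence of a subshift from a lower bound on the measures of cylinders; see \cite{BBL}. Our point is that, applied to an interval determined by the smallest return time, it shows at once that all the return times, and then all the lengths, are comparable.

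For the opposite implication, \cite{KM} quotes two lemmas of \cite{Kim} on the discontinuities of $T(m_k)^2$. We use the same nesting of intervals as \cite[Lemma 4.3]{Kim} and \cite[Section 3]{KK}, but only to see that the points of a floor have a common itinerary. This is the role played by properness in Durand's work \cite{Du}. The estimates behind (ii) and (iii) are those of \cite{KM}. For (iii) we add a Baire category argument, because the estimate concerns a point depending on $k$, while (U) is a condition on each fixed point $x$ of $[0,1)$.

\section{Bounded MMY matrices and gaps between discontinuities}\label{AD}

Part (i) consists of Propositions~\ref{AtoD} and~\ref{DtoA} below.

For integers $a<b$, let $\cP_a^b$ be the partition of $[0,1)$ by itineraries from time $a$ to time $b-1$. That is, $x$ and $y$ are in the same atom if, for each $a\le i<b$, the points $T^i(x)$ and $T^i(y)$ lie in the same top interval. By induction on $N$, the atoms of $\cP_0^N$ are the half-open intervals cut out by the points $T^{-i}(p_\alpha)$, $0\le i<N$, and $T,\dots,T^N$ are translations on each atom. So $\Delta(T^N)$ is the length of the shortest atom of $\cP_0^N$. Since $\cP_a^b=T^{-a}\cP_0^{b-a}$ and $T$ preserves the Lebesgue measure $|\cdot|$, we have
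\begin{equation}\label{measure}
|E|\ge\Delta(T^{b-a})\quad\text{for every nonempty union $E$ of atoms of $\cP_a^b$.}
\end{equation}

We begin with a weak form of the positivity lemma of \cite[\S1.2.4]{MMY}, whose short proof we include. Put $r=4(d-1)$.

\begin{lemma}\label{positive}
For every $k$, all entries of $B(m_k,m_{k+r})$ are positive.
\end{lemma}

\begin{proof}
Fix $\beta$ and let $S(n)=\{\alpha: B_{\alpha\beta}(m_k,n)>0\}$ for $n\ge m_k$. This set contains $\beta$, never shrinks, and acquires the loser of any arrow whose winner it contains. Let $j\ge k$ and suppose that $S=S(m_j)\ne\A$. Every letter wins both in $\gamma(m_j,m_{j+2})$ and in $\gamma(m_{j+2},m_{j+4})$. Hence in $\gamma(m_j,m_{j+4})$ some arrow with winner $w\notin S$ is immediately followed by an arrow with winner in $S$. The loser of the latter is $w$, so $S(m_{j+4})$ is larger than $S$. It follows that $S(m_{k+r})=\A$.
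\end{proof}

\begin{proposition}\label{AtoD}
If $\|B(m_k,m_{k+1})\|\le M$ for all $k$, then $\Delta(T^N)\ge M^{-3r-1}/N$ for all $N\ge1$.
\end{proposition}

\begin{proof}
By Lemma~\ref{positive}, \eqref{cocycle} and \eqref{area}, for all $\alpha$ and $j$ we have
\begin{equation}\label{pos}
\lambda_\alpha(m_j)\ge\lambda^*(m_{j+r}),\qquad
h_\alpha(m_{j+r})\ge\sum_\beta h_\beta(m_j)\ge\frac1{\lambda^*(m_j)}.
\end{equation}
Take the least $k$ with $\lambda^*(m_k)\le1/N$, and put $n=m_{k+2r}$. By \eqref{pos}, $I(n)$ lies in the leftmost top interval of $T(m_{k+r})$, whose return time is at least $N$. So all points of $I(n)$ have the same itinerary for $N$ steps.

The points of a floor $T^i(I_\alpha(n))$ travel together until they reach $I(n)$, and then for $N$ more steps. Hence each floor lies in an atom of $\cP_0^N$. As the floors cover $[0,1)$, each atom contains a floor. Therefore
\[
\Delta(T^N)\ge\min_\alpha\lambda_\alpha(n)\ge\lambda^*(m_{k+3r})\ge\frac{M^{-3r-1}}N.
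\]
The last inequality follows from the choice of $k$, since $\lambda^*(m_{j+1})\ge\lambda^*(m_j)/M$ by \eqref{norm}.
\end{proof}

For the converse we need to locate the endpoints of the induced intervals; compare \cite[Lemma 4.1]{Kim}.

\begin{lemma}\label{ends}
If $N\ge h_\alpha(n)$, then $p_\alpha(n)$ and $q_\alpha(n)$ are endpoints of atoms of $\cP_{-N}^N$.
\end{lemma}

\begin{proof}
By \eqref{step}, an arrow can only prolong the orbit segment leading from $p_\alpha(n)$ to $q_\alpha(n)$. So this segment contains the initial one, from $p_\alpha$ to $T(p_\alpha)$. That is, $p_\alpha(n)=T^{-i}(p_\alpha)$ and $q_\alpha(n)=T^{h_\alpha(n)-i}(p_\alpha)$ for some $0\le i<h_\alpha(n)$. On the other hand, the atoms of $\cP_{-N}^N=T^N\cP_0^{2N}$ are the intervals with left endpoints $T^j(p_\beta)$, where $\beta\in\A$ and $-N<j\le N$.
\end{proof}

\begin{proposition}\label{DtoA}
Suppose that $\Delta(T^N)\ge c/N$ for all $N\ge1$, and put $\varepsilon=\frac c4e^{-1/c}$. Then $\lambda_\alpha(n)\ge\varepsilon\lambda^*(n)$ for all $\alpha$ and $n$, and $\|B(m_k,m_{k+1})\|\le\varepsilon^{-2}$ for all $k$.
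\end{proposition}

\begin{proof}
Fix $n$. Let $h=h_\beta(n)$ be the smallest and $H$ the largest return time to $I(n)$. The points $p_\beta(n)$ and $q_\beta(n)$ are distinct, as $T$ has no periodic point. The half-open interval $J\subset I(n)$ between them is a union of atoms of $\cP_{-h}^h$, by Lemma~\ref{ends}.

For $j\ge1$ let
\[
E_j=T^{-j}(J)\setminus\bigcup_{1\le i<j}T^{-i}(J)
\]
be the set of points whose first entrance to $J$ occurs at time $j$. These sets are disjoint, and $E_j$ is a union of atoms of $\cP_{1-h}^{j+h}$. A point $x\in I(n)$ with return time $H$ lies in some $E_R$ with $R\ge H$, and then $T^{R-j}(x)\in E_j$ for $1\le j\le R$. So $E_1,\dots,E_H$ are nonempty, and \eqref{measure} gives
\begin{equation}\label{harmonic}
1\ge\sum_{j=1}^H|E_j|\ge\sum_{j=1}^H\frac c{2h+j-1}\ge c\log\frac{2h+H}{2h}.
\end{equation}
Thus $H\le2e^{1/c}h\le 2e^{1/c}/\lambda^*(n)$, where we used \eqref{area}.

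By \eqref{step}, each endpoint of $I_\alpha(n)$ is $1$ or has the form $p_\sigma(m)$ or $q_\sigma(m)$ with $m\le n$. Since $h_\sigma(m)\le H$, Lemma~\ref{ends} shows that $I_\alpha(n)$ is a union of atoms of $\cP_{-H}^H$. By \eqref{measure} again,
\[
\lambda_\alpha(n)\ge\frac c{2H}\ge\varepsilon\lambda^*(n).
\]

Finally, a letter $\alpha$ which does not win in $\gamma(m_k,m_{k+1})$ keeps its length along this path. The last inequality, used at both ends of the path, and \eqref{norm} yield
\[
\lambda^*(m_{k+1})\ge\lambda_\alpha(m_k)\ge\varepsilon\lambda^*(m_k)\ge\varepsilon^2\,\|B(m_k,m_{k+1})\|\,\lambda^*(m_{k+1}).\qedhere
\]
\end{proof}

\section{Uniform recurrence and bounded Zorich matrices}\label{UZ}

Parts (ii) and (iii) follow from the next two propositions, respectively.

\begin{proposition}\label{DtoU}
For all $x$ and all $n\ge1$, we have $|T^n(x)-x|\ge\Delta(T^{2n})$.
\end{proposition}

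\begin{proof}
Let $J$ be the atom of $\cP_0^n$ containing $x$, and let $\delta=T^n(x)-x\ne0$. Then $T^n(J)=J+\delta$ is an atom of $\cP_{-n}^0$. So $J\setminus(J+\delta)$ is a nonempty union of atoms of $\cP_{-n}^n$, of measure at most $|\delta|$. Apply \eqref{measure}.
\end{proof}

This inequality appears in \cite[Section 3]{KM}, and an estimate of the same kind goes back to \cite{Bo2}.

\begin{proposition}\label{UtoZ}
If (Z) fails, then $\liminf_{n\to\infty}n\,|T^n(x)-x|=0$ for a residual set of points $x$.
\end{proposition}

\begin{proof}
Let $w$ be the winner in $\gamma(n_k,n_{k+1})$, and put
\[
J_k=I_w(n_k),\quad N_k=h_w(n_k),\quad \delta_k=q_w(n_k)-p_w(n_k),\quad t_k=\Big\lfloor\frac{n_{k+1}-n_k}d\Big\rfloor.
\]
Since $\|B(n_k,n_{k+1})\|=d+n_{k+1}-n_k$, we may restrict $k$ to a subsequence along which $1\le t_k\to\infty$.

In the row of $T(n_k)$ which does not end with $w$, there are fewer than $d$ intervals to the right of $w$, and their total length is $|\delta_k|$. While $w$ keeps winning, they lose in cyclic order and keep their lengths. So any $d$ consecutive arrows of $\gamma(n_k,n_{k+1})$ shorten $w$ by at least $|\delta_k|$. Together with \eqref{area}, this gives
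\[
t_k|\delta_k|<|J_k|\le1/N_k.
\]
In particular, the interior $V_k$ of $J_k\cap(J_k-\delta_k)$ is nonempty. For $0\le i<N_k$ the map $T^i$ is a translation on $J_k$, so for $x\in V_k$ we have $T^{N_k}(T^i(x))=T^i(x+\delta_k)=T^i(x)+\delta_k$. Hence
\begin{equation}\label{close}
N_k\,|T^{N_k}(y)-y|<\frac1{t_k}\quad\text{for all $y$ in the open set }U_k=\bigcup_{0\le i<N_k}T^i(V_k).
\end{equation}
This forces $N_k\to\infty$, because for a fixed $N$ the function $|T^N(y)-y|$ takes finitely many values, none of them zero.

Choose $x_k\in V_k\subset I(n_k)$. Then $x_k\to0$, so $T^i(x_k)\to T^i(0)$ for each $i\ge0$ by right continuity, and $T^i(x_k)\in U_k$ for large $k$. The forward orbit of $0$ is dense, so $\bigcup_{k\ge K}U_k$ is dense for every $K$. By Baire's theorem, the points lying in infinitely many $U_k$ form a residual set, and \eqref{close} completes the proof.
\end{proof}

\section{An example and two remarks}\label{exm}

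Nothing in this section is needed for the proofs above. Examples concerning the converses of (ii) and (iii) are given in \cite[Section 4]{KM}. The following one explains why every $p_\alpha\ne0$ has to be counted as a discontinuity, even if $T$ is continuous there. Let $T$ be the rotation by the golden mean. By Baire's theorem there is a point $\xi$ outside the orbit of $0$ with $\liminf_n n\,|\xi-T^{-n}(0)|=0$. An extra cut at $\xi$ makes $T$ an admissible exchange of three intervals with the Keane property. It satisfies (U), but not (D), and hence not (A). Yet as a map it is the same as an exchange of two intervals which satisfies (A).

On the other hand, condition (D) does not change if the first and last atoms of $\cP_0^N$ are left out of the definition of $\Delta(T^N)$. Indeed, by admissibility the points $T^{-1}(0)$ and $\lim_{y\uparrow1}T^{-1}(y)$ lie in $(0,1)$. The atom of $\cP_0^{N+1}$ beginning at the former and the atom ending at the latter are mapped by $T$ into the first and the last atom of $\cP_0^N$, respectively. For large $N$ neither of them touches $0$ or $1$, since backward orbits are dense.

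Finally, the bound in Proposition~\ref{DtoA} can be made polynomial in $1/c$ by grouping the terms of \eqref{harmonic}. It is classical that the first return time to the interval $J$ takes at most $d+2$ values, say $R_1<\dots<R_s$. Put $R_0=0$. Since $E_{j+1}=T^{-1}(E_j\setminus J)$, the measure $|E_j|$ is a positive constant for $R_i<j\le R_{i+1}$ and vanishes for $j>R_s$. By \eqref{measure} we get $(R_{i+1}-R_i)\,c/(2h+R_i)\le1$, that is, $2h+R_{i+1}\le(1+1/c)(2h+R_i)$. As $H\le R_s$, the factor $e^{1/c}$ may be replaced by $(1+1/c)^{d+2}$.

\begin{thebibliography}{99}

\bibitem{BBL} A. Besbes, M. Boshernitzan and D. Lenz, \emph{Delone sets with finite local complexity: linear repetitivity versus positivity of weights}, Discrete Comput. Geom. \textbf{49} (2013); arXiv:1202.6023.

\bibitem{Bo1} M. Boshernitzan, \emph{A condition for minimal interval exchange maps to be uniquely ergodic}, Duke Math. J. \textbf{52} (1985), 723--752.

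\bibitem{Bo2} M. Boshernitzan, \emph{Rank two interval exchange transformations}, Ergodic Theory Dynam. Systems \textbf{8} (1988), 379--394.

\bibitem{Du} F. Durand, \emph{Corrigendum and addendum to `Linearly recurrent subshifts have a finite number of non-periodic factors'}, Ergodic Theory Dynam. Systems \textbf{23} (2003); arXiv:0808.0868.

\bibitem{HMU} P. Hubert, L. Marchese and C. Ulcigrai, \emph{Lagrange spectra in Teichm\"uller dynamics via renormalization}, Geom. Funct. Anal. \textbf{25} (2015); arXiv:1209.0183.

\bibitem{KK} A. Kanigowski and J. Ku\l aga-Przymus, \emph{Ratner's property and mild mixing for smooth flows on surfaces}, Ergodic Theory Dynam. Systems \textbf{36} (2016); arXiv:1409.2987.

\bibitem{Ke} M. Keane, \emph{Interval exchange transformations}, Math. Z. \textbf{141} (1975), 25--31.

\bibitem{Kim} D. H. Kim, \emph{Diophantine type of interval exchange maps}, Ergodic Theory Dynam. Systems \textbf{34} (2014); arXiv:1201.3269.

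\bibitem{KM} D. H. Kim and S. Marmi, \emph{Bounded type interval exchange maps}, Nonlinearity \textbf{27} (2014); arXiv:1307.3511.

\bibitem{MMY} S. Marmi, P. Moussa and J.-C. Yoccoz, \emph{The cohomological equation for Roth-type interval exchange maps}, J. Amer. Math. Soc. \textbf{18} (2005), 823--872.

\bibitem{MMY2} S. Marmi, P. Moussa and J.-C. Yoccoz, \emph{Linearization of generalized interval exchange maps}, Ann. of Math. \textbf{176} (2012); arXiv:1003.1191.

\bibitem{Ra} G. Rauzy, \emph{\'Echanges d'intervalles et transformations induites}, Acta Arith. \textbf{34} (1979), 315--328.

\bibitem{Ve} W. A. Veech, \emph{Gauss measures for transformations on the space of interval exchange maps}, Ann. of Math. \textbf{115} (1982), 201--242.

\bibitem{Y} J.-C. Yoccoz, \emph{Continued fraction algorithms for interval exchange maps: an introduction}, in Frontiers in Number Theory, Physics, and Geometry I, Springer, 2006.

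\bibitem{Z} A. Zorich, \emph{Finite Gauss measure on the space of interval exchange transformations. Lyapunov exponents}, Ann. Inst. Fourier \textbf{46} (1996), 325--370.

\end{thebibliography}

\end{document}
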